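\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cT{{\mathcal T}}
\newcommand{\sats}{{\rm sat}^*}
\newcommand{\supp}{{\rm supp}}
\newcommand{\hgt}{{\rm ht}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Bounded induced saturation for posets of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$, let $\sats(n,P)$ be the smallest size of a maximal family in $2^{[n]}$ without an induced copy of $P$. A central problem about this function is to determine the posets for which it is bounded. Two elements are chain twins if one covers the other and every further element is comparable to both or to neither. It is known that boundedness requires chain twins (if $|P|\ge2$), and that in general they do not suffice.

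We prove that they do suffice for all large posets of bounded degree. For every $\Delta$ there is an $N$ with the following property. If $P$ has at least $N$ comparable pairs and each element is comparable to at most $\Delta$ others, then $\sats(n,P)$ is bounded if and only if $P$ has chain twins. In particular, for an arbitrary poset $Q$, the disjoint union of sufficiently many copies of $Q$ has bounded saturation number exactly when $Q$ has chain twins.
\end{abstract}

\section{Introduction}

A family $\cG\subseteq 2^{[n]}$ is an \textit{induced copy} of the poset $P$ if $\cG$, ordered by inclusion, is isomorphic to $P$. All copies in this paper are induced, and all posets are finite. A family $\cF\subseteq 2^{[n]}$ is \textit{$P$-free} if it contains no copy of $P$, and it is \textit{$P$-saturating} if it is maximal with this property. The smallest size of a $P$-saturating family is denoted by $\sats(n,P)$. This parameter was studied for chains by Gerbner et al.~\cite{G6} and was introduced for general posets by Ferrara et al.~\cite{F7}.

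Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{K5} showed that $\sats(n,P)$ is either bounded or at least $\log_2 n$. Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} raised the second alternative to $\sats(n,P)\ge 2\sqrt n$ for $n\ge 12$, and Ivan and Jaffe \cite{IJ3} found a poset for which $\sqrt n$ is the right order. Bastide, Groenland, Ivan and Johnston \cite{BGIJ} proved that $\sats(n,P)$ is always at most polynomial in $n$.

These results do not say on which side of the dichotomy a given poset lies. It was asked in \cite{K5} whether this is decidable, and Ivan and Jaffe \cite{IJ1,IJ3} name the characterization of the bounded case as one of the two major problems of the area, noting that there is not even a conjectured answer.

One general obstruction is known. Let us call $t,t'\in P$ \textit{chain twins} if $t'$ covers $t$ and every other element is comparable to both of them or to neither. The posets without chain twins are those with the \textit{unique cover twin property}. It was proved in \cite{F7} (see also \cite[Section 3.2]{K5}) that every such poset on at least two elements has unbounded saturation number. Chain twins do not guarantee boundedness. The poset $2C_2$, consisting of two unrelated $2$-chains, is a counterexample \cite{K5}. Further counterexamples are obtained by putting a chain \cite{K5}, or any poset with chain twins \cite{IJ1}, on top of a poset that has at least two elements and no chain twins.

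Boundedness has been proved for rather special posets. These include chains \cite{G6}, disjoint unions of a poset and a sufficiently long chain \cite{K5}, certain unions of chains such as $3C_2$, $5C_2$ and $7C_2$ \cite{K5,JPY}, and certain linear sums of bounded examples \cite{IJ1}.

Our main result says that for large posets of bounded degree the obstruction of \cite{F7} is the only one. The \textit{degree} of an element is the number of other elements comparable to it.

\begin{theorem}\label{main}
For every $\Delta\ge1$ there exist $N$ and $c$ such that the following holds for every poset $P$ that has maximum degree at most $\Delta$ and at least $N$ comparable pairs.
\begin{enumerate}
\item If $P$ has chain twins, then $\sats(n,P)\le 2^{c|P|}$ for all $n$.
\item If $P$ has no chain twins, then $\sats(n,P)\ge 2\sqrt n$ for all $n\ge 12$.
\end{enumerate}
\end{theorem}

Part 2 is the combination of the results of \cite{F7} and \cite{FPST} quoted above, so the new statement is part 1. For example, a long fence, a long crown and the incidence poset of a large cubic graph have unbounded saturation numbers, but replacing any one element by a $2$-chain makes them bounded. Neither hypothesis can be dropped. Some lower bound on the number of comparable pairs is needed because of $2C_2$. The degree bound is needed because a large antichain with a $2$-chain on top has unbounded saturation number \cite{K5}.

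Taking disjoint copies does not change the maximum degree, so the theorem says something about every poset.

\begin{corollary}\label{copies}
For every non-empty poset $Q$ there is a $k_0$ such that for all $k\ge k_0$ the function $\sats(n,kQ)$ is bounded if and only if $Q$ has chain twins.
\end{corollary}

(If $Q$ is an antichain, this follows directly from \cite{F7}.) In particular, $\sats(n,kC_2)$ is bounded for all sufficiently large $k$. The behaviour of these posets was left open in \cite{K5}.

It was conjectured in \cite{K5} that $\sats(n,P)$ is bounded if and only if $\sats(n,\dot P)$ is, where $\dot P$ arises from $P$ by adding a largest element. We obtain the following about this conjecture and about the decidability question.

\begin{corollary}\label{decide}
Fix $\Delta$, and consider the posets of maximum degree at most $\Delta$ without isolated elements. For all but finitely many of them, $\sats(n,P)$ is bounded if and only if $\sats(n,\dot P)$ is bounded. Moreover, within this class the boundedness of $\sats(n,P)$ is decidable in polynomial time.
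\end{corollary}

We do not settle the characterization problem for posets of unrestricted degree.

In Section 2 we construct a family $\cF_0$, of size independent of $n$, out of many nearly complete copies of $P$. In Section 3 we choose these copies so that $\cF_0$ is $P$-free, and we extend $\cF_0$ to a saturating family of bounded size.

\medskip

\textbf{Notation.} We speak of \textit{points} of $[n]$, \textit{elements} of a poset and \textit{members} of a family. Components, connectedness and distances refer to the comparability graph. Two disjoint subsets of a poset are \textit{unrelated} if no element of one is comparable to an element of the other. We write $C_k$ for the chain on $k$ elements and $kQ$ for the union of $k$ pairwise unrelated copies of $Q$. The \textit{height} $\hgt(y)$ is the largest size of a chain with top element $y$. A set $X$ \textit{splits} $Z$ if $\emptyset\ne X\cap Z\ne Z$.

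\section{The construction}

Throughout Sections 2 and 3, $P$ is a poset of maximum degree at most $\Delta$ with chain twins $t<t'$. We also use a minimal element $p$ and a maximal element $q$, which are chosen in Section 3.

The family $\cF_0$ is a union of \textit{gadgets}. A gadget is a copy of $P$ with $q$, or $p$, or both twins left out, and we call it a \textit{top}, \textit{bottom} or \textit{twin} gadget accordingly. Almost all points lie in a set $Z$ that no member of $\cF_0$ splits, and every set that splits $Z$ fills the gap of some gadget.

The difficulty is to prevent pieces of different gadgets from forming a copy of $P$. For this purpose each gadget has a few large distinguished parts, called classes, and almost every member outside the gadget is comparable to an entire class. As $P$ has small degrees, this will confine any copy of $P$ essentially to a single gadget.

\subsection{The ground set}

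We need the following special case of a theorem of Erd\H os and Hajnal.

\begin{theorem}[\cite{EH}]\label{eh}
For every $k\ge2$ there is a finite $k$-uniform hypergraph in which any two edges share at most one vertex, and which has a monochromatic edge in every $2$-colouring of its vertices.
\end{theorem}

Put $\kappa=\Delta+21$ and $h=\Delta+1$, so that all heights in $P$ are at most $h$. Our \textit{blocks} are sets of $\kappa$ points, each with a fixed enumeration. The \textit{core} $K$ is the disjoint union of the following parts.
\begin{itemize}
\item The vertex set of a hypergraph given by Theorem \ref{eh} for $k=2\kappa$. We cut each edge into two blocks, and put one of them into a collection $\cA$ and the other into a collection $\cB$.
\item Four \textit{ladders} $\sigma^1,\sigma^2,\tau^1,\tau^2$. A ladder $\lambda$ consists of $2h$ disjoint blocks $F_i(\lambda),G_i(\lambda)$ with $1\le i\le h$. We denote their union by $K(\lambda)$ and fix a point $\omega(\lambda)\in F_1(\lambda)$.
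\item $2^{(2h+1)\kappa+5}$ disjoint \textit{reserved} blocks, two of which are named $A^+$ and $A^-$.
\end{itemize}
Thus $|K|$ depends only on $\Delta$, and distinct blocks share at most one point.

There will be $g\le 2(2^{|K|}+1+2h)$ gadgets. Outside the core, each gadget has its own \textit{private points} $\rho_x$, one for each $x\in P$. There is one further \textit{spare point}. The remaining points form the set $Z$, so
\begin{equation}\label{size}
n-|Z|=|K|+g|P|+1.
\end{equation}
We assume that $n$ is large enough to have $|Z|\ge2$.

Each pair $(\lambda,i)$ will have a twin gadget, and we will single out a set $\Pi_i(\lambda)$ of its private points, called its \textit{pool}. Let $\Pi(\lambda)=\bigcup_i\Pi_i(\lambda)$, and define the increasing sets
\[
\lambda[i]=F_i(\lambda)\cup\bigcup_{k<i}\bigl(F_k(\lambda)\cup G_k(\lambda)\cup\Pi_k(\lambda)\bigr)\qquad(1\le i\le h).
\]
Finally, the \textit{zones} are the families
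\begin{align*}
\cT(\tau^j,i)&=\{X\subseteq[n]: X\cap F_i(\tau^j)=\emptyset,\ G_i(\tau^j)\subseteq X\},\\
\cT(\sigma^j,i)&=\{X\subseteq[n]: F_i(\sigma^j)\subseteq X,\ X\cap G_i(\sigma^j)=\emptyset\}.
\end{align*}

\subsection{A single gadget}

We first describe the \textit{direct} gadgets. The others will be obtained by duality.

Let $M$ be $\{q\}$ or $\{t,t'\}$. Let $D$ and $U$ be the sets of elements of $P\setminus M$ below and above $M$, respectively. Each has at most $\Delta$ elements, and $U=\emptyset$ if $M=\{q\}$.

The gadget uses a block $A$. Its first $21$ points are denoted by $\alpha_0,\dots,\alpha_{20}$, and distinct further points $e_y\in A$ are assigned to the elements $y\in D$ in a fixed order. A twin gadget also uses a second block $B$, disjoint from $A$, with distinct points $\beta_1,\beta_2$ and $e_u$ for $u\in U$.

The gadget has a list of \textit{upper labels}, a list of \textit{lower labels}, and a \textit{tag} $J(y)$ for each $y\in D$. All of these are sets of points.
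\begin{itemize}
\item In a twin gadget the upper labels are $\{\alpha_1\},\dots,\{\alpha_{20}\}$ and $\{\alpha_1,\beta_1\}$. The lower labels are $\{\beta_1\}$ and $\{\beta_2\}$, and the tags are empty.
\item In a top gadget the upper labels are $\{\alpha_1\},\dots,\{\alpha_{20}\}$. The lower labels and the tags are given in the next subsection. They avoid $A$ and the private points of the gadget, and they may increase with the height of the element that carries them.
\end{itemize}

To each label belongs a \textit{class}, the set of elements of $P$ that carry it. The classes are chosen in Section 3. For now we only assume the following.
\begin{enumerate}
\item[(C1)] The classes are pairwise disjoint, and each is disjoint from and unrelated to $D\cup M\cup U$. Lower classes are down-sets and upper classes are up-sets.
\item[(C2)] In a twin gadget, the classes of $\{\beta_1\}$ and $\{\alpha_1,\beta_1\}$ are unrelated.
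\end{enumerate}
The pair in (C2) is the only case of a lower label meeting an upper label.

The elements of $D$ and of the lower classes are called \textit{lower}; they form a down-set. All other elements of $P\setminus M$ are \textit{upper}. An upper element is \textit{ordinary} if it lies neither in $U$ nor in a class. Each element receives a set of \textit{marks} as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{8.4cm}|}
\hline
\textbf{element} & \textbf{marks}\\ \hline
$y\in D$ & $\alpha_1,\dots,\alpha_{20}$, $e_y$, and the points of $J(y)$\\ \hline
$y$ in a lower class & $\rho_y$ and the points of its label\\ \hline
$u\in U$ & $\beta_1,\beta_2,e_u$\\ \hline
$x$ ordinary & $\alpha_0$, $\rho_x$, all $e_y$ with $y\in D$ and $y\not\le x$, and all $\rho_y$ with $y$ in a lower class and $y\not\le x$\\ \hline
$x$ in an upper class & $\rho_x$, the points of its label $\Lambda$, and all $\rho_y$ with $y\not\le x$ and $y$ in a lower class whose label avoids $\Lambda$\\ \hline
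\end{tabular}
\end{center}
The \textit{support} of a lower element $y$ consists of the marks of all $y'\le y$, and we put $f(y)=\supp(y)$. The support of an upper element $x$ consists of the marks of all $x'\ge x$, and we put $f(x)=[n]\setminus\supp(x)$. The gadget is the family $f(P\setminus M)$.

We transfer the words lower, upper, support, label and class from the elements to the corresponding members. The members in $f(D\cup U)$ are called \textit{pure}. By (C1), the support of a member of a class consists of its label and some private points of the gadget.

The spare point lies in no support, so an upper member is never contained in a lower one. A lower member is contained in an upper one if and only if their supports are disjoint. Two members of the same kind are comparable if and only if their supports are. These rules also hold between different gadgets.

We say that a set $X$ \textit{fits} the gadget if it splits $Z$, contains $A$ and all tags, contains no lower label, and, for a twin gadget, avoids $B$.

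\begin{lemma}\label{gadget}
The map $f$ is an isomorphism from $P\setminus M$ onto the gadget. If $X$ fits the gadget, then $X$ strictly contains the members of $f(D)$, is strictly contained in the members of $f(U)$, and is incomparable to all other members of the gadget.
\end{lemma}

\begin{proof}
Every element $x$ has a mark, namely $e_x$ or $\rho_x$, that is not a mark of any other element of the same kind. Hence $f$ is an isomorphism on the lower elements and also on the upper elements.

Let $y$ be lower and $x$ upper. We claim that they have a common mark if and only if $y\not\le x$. If $x$ is ordinary, this is the definition. If $x\in U$, they have a common mark exactly when $y$ is in a class, which by (C1) means $y\not\le x$. Now let $x$ be in a class. If $y\in D$, they share some $\alpha_k$, and $y\not\le x$ by (C1). If the label of $y$ meets that of $x$, then $y\not\le x$ by (C2). Otherwise the only possible common mark is $\rho_y$, which is a mark of $x$ exactly when $y\not\le x$. This proves the claim. By transitivity, the supports of $y$ and $x$ are disjoint if and only if $y\le x$.

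Suppose that $X$ fits. The containments for $D$ and $U$ are immediate, and they are strict because $X$ splits $Z$. A member of a lower class contains its label, which $X$ does not contain, and it misses $\alpha_0\in X$. A non-pure upper member contains $Z$ and misses a point of $A\subseteq X$. So all of these are incomparable to $X$.
\end{proof}

\subsection{The list of gadgets}

For $j\in\{1,2\}$ and $1\le i\le h$, the \textit{twin gadget of $(\tau^j,i)$} has $A=G_i(\tau^j)$ and $B=F_i(\tau^j)$. Its pool $\Pi_i(\tau^j)$ consists of the points $\rho_x$ with $x$ in the class of $\{\beta_2\}$ or in the class of $\{\alpha_1,\beta_1\}$. This choice has two consequences.
\begin{enumerate}
\item[($\Pi$1)] The supports in the class of $\{\alpha_1,\beta_1\}$ are subsets of $A\cup B\cup\Pi_i(\tau^j)$.
\item[($\Pi$2)] The supports in the class of $\{\beta_1\}$ avoid the pool.
\end{enumerate}

To define the top gadgets, consider the disjoint sets
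\[
\Theta_1=K(\tau^1)\cup A^-\cup\{\omega(\sigma^1),\omega(\sigma^2)\},\qquad \Theta_2=K(\tau^2).
\]
Let $H\subseteq K$ be such that $K\setminus H$ lies in no zone. A \textit{top gadget for $H$} is meant for the sets $X$ with $K\setminus X=H$. Its lower labels are
\[
\{s\}\ \text{ for each } s\in H,\qquad Z\cup\sigma^1[\hgt(y)],\qquad Z\cup\sigma^2[\hgt(y)],
\]
where $y$ is the element carrying the label. The remaining data depend on $H$.
\begin{enumerate}
\item[(T0)] For $H=\emptyset$ we take two gadgets. The first, $\Gamma^+$, has the block $A^+$ and the tags
\[
J(y)=\sigma^1[\hgt(y)]\cup\{\omega(\tau^1),\omega(\tau^2)\}.
\]
The second has a reserved block of its own, empty tags, and the additional lower label $\Pi(\sigma^1)$.
\item[(T1)] For $\emptyset\ne H\subseteq\Theta_j$ we take one gadget, with a reserved block of its own. All its tags are equal. They consist of one point from each non-empty set $F_i(\tau^j)\setminus H$, where $1\le i\le h$.
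\item[(T2)] For any other $H$ we take a gadget only if $K\setminus H$ contains a block of $\cA$. We use one such block as $A$, and the tags are empty.
\end{enumerate}
Gadgets of the form (T2) with the same block have the same pure members.

The \textit{dual} gadgets are obtained as follows. Reverse the order of $P$, interchange
\[
q\leftrightarrow p,\qquad \cA\leftrightarrow\cB,\qquad \sigma^j\leftrightarrow\tau^j,\qquad A^+\leftrightarrow A^-,
\]
repeat the construction with new private points and otherwise unused reserved blocks, and replace every member by its complement. Complementation keeps the supports and exchanges lower and upper members. This yields the twin gadgets of the pairs $(\sigma^j,i)$ and the bottom gadgets, among them the dual $\Gamma^-$ of $\Gamma^+$. A set fits a dual gadget if its complement fits the gadget before complementation. There are enough reserved blocks, as $|\Theta_j|\le(2h+1)\kappa+2$.

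Let $\cF_0$ be the union of all gadgets. No member of $\cF_0$ splits $Z$.

\begin{lemma}\label{cover}
Let $X$ split $Z$. If $X\in\cT(\lambda,i)$, then $X$ fits the twin gadget of $(\lambda,i)$. If $X$ lies in no zone, then it fits a top or a bottom gadget.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, some edge of the hypergraph lies inside $X$ or outside $X$. By duality we may assume the former, so $X$ contains a block of $\cA$. Thus there is a top gadget for $H=K\setminus X$. If $H\ne\emptyset$, then $X$ fits it. If $H=\emptyset$, then $X$ fits $\Gamma^+$ when $\Pi(\sigma^1)\subseteq X$, and it fits the second gadget of (T0) otherwise.
\end{proof}

\subsection{Relations between gadgets}

A member is \textit{special of type $(\lambda,i)$} if its label or tag was defined using $\lambda[i]$. Special members of type $(\sigma^j,i)$ are lower and come from top gadgets. Those of type $(\tau^j,i)$ are upper and come from bottom gadgets. The following list is read off from the construction.

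\begin{observation}\label{list}
Apart from private points of its own gadget, the support of a lower member is one of the following.
\begin{enumerate}
\item In a class of a top gadget: a single core point, or $\Pi(\sigma^1)$, or (for a special member) $Z\cup\sigma^j[i]$.
\item For a pure member of $\Gamma^+$, which is special: the union of $\sigma^1[i]$, $\{\omega(\tau^1),\omega(\tau^2)\}$ and a non-empty subset of $A^+$.
\item For a pure member of another top gadget: a subset of its block, possibly together with at most one point from each $F_i(\tau^j)$, for a single $j$.
\item In a bottom gadget: a subset of its block.
\item In the twin gadget of $(\lambda,i)$: a subset of $F_i(\lambda)\cup G_i(\lambda)$.
\end{enumerate}
The same holds for upper members after interchanging top and bottom, $\sigma$ and $\tau$, and $+$ and $-$.
\end{observation}

In particular, a non-pure member belongs to only one gadget. Indeed, its support contains a private point of its gadget, and such a point occurs in another gadget only as part of a pool. A support that contains the pool of another gadget also contains a private point of a top or bottom gadget or a point of $A^{\pm}$, so it does not occur in a twin gadget.

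\begin{lemma}\label{special}
\begin{enumerate}
\item Two special members of the same kind can be comparable only if they lie in the same class of the same gadget, or if both are pure.
\item The special members of type $(\lambda,i)$ form an antichain. Each of them has the same relations to the members of the twin gadget of $(\lambda,i)$ as a set that fits this gadget.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we consider upper members only. A non-pure special member has a private point of its bottom gadget in its support, and this point occurs in no other gadget. A pure special member has $\omega(\sigma^1)$ in its support, and a non-pure one does not. Finally, distinct classes of the same kind in one gadget are unrelated by (C1). This proves part 1. The antichain property follows, because elements of equal height are incomparable.

Let $Y$ have type $(\tau^j,i)$, and let $A,B$ be the blocks of the twin gadget. The support of $Y$ contains $B$ and avoids $A$. So $Y$ contains the members of $f(D)$, is contained in those of $f(U)$, and is incomparable to the members of the lower classes. The support of $Y$ contains $Z$ or $\omega(\sigma^1)$, so it is not a subset of any support in the twin gadget. Conversely, the support of every non-pure upper member of the gadget meets $A$, so it is not a subset of $\supp(Y)$.
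\end{proof}

The next lemma is the property for which the construction was designed.

\begin{lemma}\label{outside}
Let $\Gamma$ be a gadget and $Y\in\cF_0\setminus\Gamma$. Then one of the following holds.
\begin{enumerate}
\item $Y$ is comparable to every member of some class of $\Gamma$.
\item $\Gamma$ is a top (bottom) gadget, and $Y$ is a special upper (lower) member that is incomparable to every member of $\Gamma$.
\item $\Gamma$ is the twin gadget of $(\lambda,i)$, and $Y$ is special of type $(\lambda,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may assume that $\Gamma$ is direct. Write $S=\supp(Y)$. We use Observation \ref{list} throughout.

\medskip

\textsc{Case I.} $\Gamma$ is a top gadget for $H$, with block $A$.

\smallskip

Here $S$ contains no private point of $\Gamma$. Let $Y$ be lower. If $|S\cap A|\ge2$, then the block of the gadget of $Y$ is $A$, since distinct blocks share at most one point. Then both gadgets are of the form (T2) and $Y$ is pure, so $Y\in\Gamma$, a contradiction. Thus $S$ misses $\alpha_1$ or $\alpha_2$, and $Y$ is contained in every member of the corresponding class.

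Let $Y$ be upper and not special. Then $S$ avoids $Z\cup K(\sigma^j)\cup\Pi(\sigma^j)$ for at least one $j$. So $Y$ contains every member of the class with label $Z\cup\sigma^j[\hgt(y)]$.

Finally, let $Y$ be special of type $(\tau^j,i)$, so that $S\cap K\subseteq\Theta_j$. If some $s\in H$ is not in $S$, then $Y$ contains every member of the class of $\{s\}$. If $\Gamma$ is the second gadget of (T0), then $Y$ contains every member of the class of $\Pi(\sigma^1)$. In the remaining cases $H\subseteq S$, and $\Gamma$ is $\Gamma^+$ or is of the form (T1) with this $j$. We show that alternative 2 holds.

The set $S$ meets every lower label of $\Gamma$, because it contains $H$, and it contains either $Z$ or both $\omega(\sigma^1)$ and $\omega(\sigma^2)$. It also meets every tag. For $\Gamma^+$ this is witnessed by $\omega(\tau^j)$. For (T1), note that $H\subseteq S$ avoids $G_i(\tau^j)$, while $K\setminus H\notin\cT(\tau^j,i)$. Hence $F_i(\tau^j)\not\subseteq H$, and the tag has a point in $F_i(\tau^j)\subseteq S$. So $Y$ is incomparable to all lower members of $\Gamma$. The support of an upper member of $\Gamma$ contains a private point of $\Gamma$ and no point of a ladder, so it is incomparable to $S$.

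\medskip

\textsc{Case II.} $\Gamma$ is the twin gadget of $(\tau^j,i)$, with blocks $A$ and $B$.

\smallskip

If $Y$ is lower, then $S$ contains no private point of $\Gamma$ and at most one point of $A\cup B$. So $Y$ is contained in every member of the class of $\{\alpha_1\}$ or of the class of $\{\alpha_2\}$.

Let $Y$ be upper and not special of type $(\tau^j,i)$. If $Y$ is special of type $(\tau^j,i')$ with $i'>i$, then $S\supseteq A\cup B\cup\Pi_i(\tau^j)$. By ($\Pi$1), $Y$ is contained in every member of the class of $\{\alpha_1,\beta_1\}$. If $Y$ has the label $\Pi(\tau^1)$, then by ($\Pi$2) it contains every member of the class of $\{\beta_1\}$. In all other cases $S$ contains no private point of $\Gamma$ and at most one point of $B$. Then $Y$ contains every member of the class of $\{\beta_1\}$ or of the class of $\{\beta_2\}$.
\end{proof}

We record a fact that was established in both cases of the proof.

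\begin{observation}\label{onepoint}
If $\Gamma$ is a direct gadget and $Y\in\cF_0\setminus\Gamma$ is lower, then $\supp(Y)$ contains no private point of $\Gamma$ and at most one point of the union of the upper labels of $\Gamma$.
\end{observation}

\section{Freeness and saturation}

\subsection{Exceptional members}

Suppose that $\cG\subseteq\cF_0$ is a copy of $P$. A member of $\cG$ is \textit{exceptional} if it is pure, or if it is non-pure and comparable to a member of $\cG$ outside its gadget. Every connected family of non-exceptional members of $\cG$ lies in a single gadget.

\begin{lemma}\label{exceptional}
There is a positive integer $C$, depending only on $\Delta$ and not on the choice of $p$, $q$ and the classes, such that every copy of $P$ in $\cF_0$ has at most $C$ exceptional members.
\end{lemma}

\begin{proof}
There are at most $g\Delta$ pure members. Fix a gadget $\Gamma$. Let $V$ be the set of its private points, and let $\Pi$ be its pool, with $\Pi=\emptyset$ for top and bottom gadgets. Sort the non-pure members $Y$ of $\Gamma$ according to
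\begin{itemize}
\item whether $Y$ is lower or upper,
\item the set $\supp(Y)\setminus V$, which is a union of core points, pools and possibly $Z$,
\item whether $\supp(Y)\cap V$ avoids $\Pi$, whether it contains $\Pi$, and whether it is contained in $\Pi$.
\end{itemize}
This gives at most $2^{|K|+4h+5}$ sorts. The support of a member outside $\Gamma$ meets $V$ in $\emptyset$ or in $\Pi$. Therefore two members of the same sort are comparable to the same members outside $\Gamma$. If a sort contains an exceptional member, then all its members in $\cG$ are comparable to one and the same member of $\cG$, so there are at most $\Delta$ of them. Thus we can take $C=g\Delta(1+2^{|K|+4h+5})$.
\end{proof}

\subsection{Choosing the classes}

Every gadget has at most $\ell=|K|+23$ classes. We describe the classes of the direct gadgets. Those of the dual gadgets are chosen in the same way in the reversed poset.

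\begin{lemma}\label{classes}
If $P$ has sufficiently many comparable pairs in terms of $\Delta$, then we can choose an integer $\theta\ge2$, the elements $p$ and $q$, and classes satisfying \textup{(C1)} and \textup{(C2)}, so that the following hold.
\begin{enumerate}
\item The elements $p$ and $q$ have degree less than $\theta$, and they lie in a component with at least $\theta$ elements.
\item Every connected subfamily of a class of special members has fewer than $\theta$ members.
\item For every copy $\cG\subseteq\cF_0$ of $P$ there is a gadget each of whose classes contains a non-exceptional member of $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=(C+C\Delta+4)(\Delta+1)^{4\ell+1}$ and $N_1=C+C\Delta(r+1)$. We distinguish two cases.

\medskip

\textsc{Case I.} Some component of $P$ has at least $N_1$ elements.

\smallskip

Take $p$ and $q$ in a largest component. Choose $E\subseteq P$ with $|E|\le C$ so that the largest component of $P\setminus E$ is as small as possible, and let $\theta$ be its size. Deleting at most $C$ elements cuts a component into at most $C\Delta$ pieces, so $\theta>r$. This gives part 1.

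Let $R$ consist of $E$, of $p,q,t,t'$, and of one element from each component of $P\setminus E$. Each component of $P$ contains at most $C+C\Delta+4$ elements of $R$. Hence it contains at most $r$ elements within distance $4\ell+1$ of $R$. Let $S_d$ be the set of elements at distance exactly $d$ from $R$.

Number the labels of each gadget. The class of the $k$th label is the down-set generated by $S_{4k}$ if the label is lower, and the up-set generated by $S_{4k}$ if it is upper. Its elements have distance between $4k-1$ and $4k+1$ from $R$, whereas those of $D\cup M\cup U$ have distance at most $1$. So all these sets are pairwise disjoint and unrelated, which gives (C1) and (C2). A connected subset of a class has at most $r<\theta$ elements, which gives part 2.

Now let $\cG$ be a copy of $P$. By Lemma \ref{exceptional} and the choice of $E$, there is a connected family of at least $\theta$ non-exceptional members of $\cG$. It lies in one gadget, and by Lemma \ref{gadget} it is the image of a connected set $Q\subseteq P$ with $|Q|\ge\theta$. The set $Q$ meets $R$, for if it avoids $E$, then it is an entire component of $P\setminus E$. As $|Q|>r$, it also has an element at distance more than $4\ell+1$ from $R$. Being connected, $Q$ meets $S_{4k}$ for every $k\le\ell$. This proves part 3.

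\medskip

\textsc{Case II.} All components of $P$ have fewer than $N_1$ elements.

\smallskip

Let $m_k$ be the number of components of size $k$, let $v_k$ be the total size of the larger components, and put $b_k=C+g(v_k+2k)$. Suppose that $m_k<100\ell b_k$ for all $2\le k<N_1$. Then downward induction on $k$ bounds all these $m_k$, and so the number of comparable pairs, in terms of $\Delta$. Hence we may fix $\theta\ge2$ such that $m=m_\theta$ and $b=b_\theta$ satisfy $m\ge100\ell b$.

Take $p$ and $q$ in one component of size $\theta$, which gives part 1. Call a component of size $\theta$ \textit{plain} if it contains none of $p,q,t,t'$. There are at least $m-2$ plain components.

In each direct gadget, we put one minimal element of every plain component into a lower class, and all its other elements into one upper class. We distribute the plain components as evenly as possible among the upper labels. In a top gadget we also distribute them as evenly as possible among the lower labels. In a twin gadget we use the lower label $\{\beta_2\}$ together with the upper label $\{\alpha_1,\beta_1\}$, and the lower label $\{\beta_1\}$ otherwise. Then (C1), (C2) and part 2 hold. Every class meets more than $b$ plain components, and every upper label is used by at most $m/20+1$ of them.

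Let $\cG$ be a copy of $P$. It has $m$ components of size $\theta$, and at most $C$ of them contain an exceptional member. Each of the others lies in a gadget, where it is the image of a connected set of $\theta$ elements of $P$. This set is either a plain component, or it lies in one of the non-plain components of size at least $\theta$. The latter have at most $v_\theta+2\theta$ elements in total. Therefore at least $m-b$ components of $\cG$ are images of plain components and have no exceptional member. We call them \textit{good}. Every good component contains a lower member and an upper member above it.

We claim that all good components lie in the same gadget. Suppose not. Let $\Gamma$ be a direct gadget with a good component, and let $Y$ be a lower member of a good component in another gadget. As $Y$ is incomparable to the upper members of the good components in $\Gamma$, its support meets all of their supports. By Observation \ref{onepoint}, a single point of $\supp(Y)$ lies in all of their upper labels. A point lies in at most two upper labels, so $\Gamma$ has at most $2(m/20+1)$ good components.

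Next we show that at most three direct gadgets have good components. Fix a good component in $\Gamma$, and let $\Lambda$ be its upper label. Choose a good component in every other direct gadget that has one. As we have just seen, the label of its lower member meets $\Lambda$. The set $\Lambda$ consists of core points outside $K(\sigma^1)\cup K(\sigma^2)$, so this label is $\{s\}$ for some $s\in\Lambda$. Two of the chosen components cannot have the same $s$. Indeed, the upper label of the first avoids $s$, because its lower member lies below an upper one, whereas the lower label of the second must meet this upper label. As $|\Lambda|\le2$, at most two components were chosen.

The same two bounds hold for the dual gadgets. So the number of good components is at most $12(m/20+1)<m-b$, a contradiction. This proves the claim.

Thus, in one gadget, all but at most $b$ plain components are mapped to good components of $\cG$. Since every class meets more than $b$ plain components, part 3 follows.
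\end{proof}

From now on $p$, $q$ and the classes are as in Lemma \ref{classes}.

\begin{proposition}\label{free}
The family $\cF_0$ is $P$-free.
\end{proposition}

\begin{proof}
Suppose that $\cG\subseteq\cF_0$ is a copy of $P$, and let $\Gamma$ be the gadget given by part 3 of Lemma \ref{classes}. No member of $\cG\setminus\Gamma$ is comparable to an entire class of $\Gamma$, since each class contains a non-exceptional member of $\cG$. So every member of $\cG\setminus\Gamma$ satisfies alternative 2 or 3 of Lemma \ref{outside}.

Let $\Gamma$ be a top gadget; bottom gadgets are treated in the same way. Then $\cG\setminus\Gamma$ is unrelated to $\Gamma$ and consists of special upper members. By Lemma \ref{special}, each component of $\cG\setminus\Gamma$ lies in one class or in the pure part of $\Gamma^-$. By parts 1 and 2 of Lemma \ref{classes}, it has fewer than $\theta$ members. So all components of $\cG$ of size at least $\theta$ lie in $\Gamma$, which is a copy of $P\setminus\{q\}$. This is impossible, since $q$ lies in a component of size at least $\theta$, and so fewer elements lie in such components in $P\setminus\{q\}$ than in $P$.

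Let $\Gamma$ be a twin gadget. By Lemma \ref{special}, $P$ is an induced subposet of a poset $P'$ that arises from $P$ by replacing $\{t,t'\}$ with an antichain. Call two elements of a poset \textit{equivalent} if they have the same strict upper bounds and the same strict lower bounds, and let $\mu$ denote the number of equivalence classes. Passing to an induced subposet cannot increase $\mu$, so $\mu(P)\le\mu(P')$. On the other hand, neither $t$ nor $t'$ is equivalent to another element of $P$. Equivalent elements of $P\setminus\{t,t'\}$ remain equivalent in $P'$, and the new elements are all equivalent to each other. Hence $\mu(P')\le\mu(P)-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We complete $\cF_0$ greedily, in an order modelled on the colex process of \cite{K5}. Fix $z\in Z$, and consider
\begin{enumerate}
\item the sets that do not split $Z$, in any order,
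\item then the sets $X$ with $X\cap Z=\{z\}$, in order of increasing size,
\item then the sets $X$ with $X\cap Z=Z\setminus\{z\}$, in order of decreasing size.
\end{enumerate}
Starting from $\cF_0$, add each set unless it creates a copy of $P$. By Proposition \ref{free}, the resulting family $\cF$ is $P$-free. By \eqref{size}, it has at most $2^{|K|+g|P|+3}$ members.

We show that $\cF$ is $P$-saturating. A rejected set creates a copy of $P$, so let $X$ be a set that was not considered. Then $X$ splits $Z$. If $X$ lies in no zone, then it completes a top or bottom gadget to a copy of $P$, by Lemmas \ref{cover} and \ref{gadget}. So let $X$ lie in a zone, and put
\[
X'=\begin{cases}(X\setminus Z)\cup\{z\}&\text{if } z\in X,\\ X\cup(Z\setminus\{z\})&\text{if } z\notin X.\end{cases}
\]
The sets $X$ and $X'$ are distinct and comparable. Both split $Z$ and lie in this zone. If $X'\in\cF$, then together they complete the twin gadget of the zone to a copy of $P$.

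Otherwise $X'$ was rejected. It is enough to show that $X$ and $X'$ have the same relation to every member $Y$ that was present at that time, for then $X$ can replace $X'$ in a copy of $P$. This is clear if $Y$ does not split $Z$. If $Y\cap Z=\{z\}$ and $z\notin X$, then $Y$ is incomparable to both sets. In the remaining cases $Y\cap Z=X'\cap Z$. Suppose that $z\in X$. Then $Y\subseteq X$ if and only if $Y\subseteq X'$. Moreover, $X\not\subseteq Y$ because $X$ has at least two points in $Z$, and $X'\not\subseteq Y$ because $Y$ was considered before $X'$. The case $z\notin X$ is symmetric.

Thus $\sats(n,P)\le2^{|K|+g|P|+3}$ whenever $|Z|\ge2$. For smaller $n$ this bound is trivial. Since $|K|$ and $g$ depend only on $\Delta$, part 1 of the theorem follows. Part 2 was derived in the Introduction. \qed

\begin{proof}[Proof of Corollary \ref{decide}]
A poset without isolated elements has at least $|P|/2$ comparable pairs. So all but finitely many posets of the class satisfy the hypothesis of Theorem \ref{main} and have no largest element. For these, it is enough to test for chain twins, and the finitely many other answers can be stored in a table.

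Let $P$ be one of these posets. As $P$ has no largest element, every $P$-saturating family is $\dot P$-saturating \cite[Observation 3.1]{K5}. So if $\sats(n,P)$ is bounded, then so is $\sats(n,\dot P)$. If $\sats(n,P)$ is unbounded, then $P$ has no chain twins. Neither has $\dot P$, because $P$ has at least two maximal elements. Hence $\sats(n,\dot P)$ is unbounded by \cite{F7}.
\end{proof}

\subsection*{Concluding remarks}

The table in the last proof depends on $\Delta$, and we do not know how to compute it. So the decidability question of \cite{K5} remains open in general. Apart from $2C_2$, all posets known to us that have chain twins and unbounded saturation number are \textit{linear sums}, that is, they consist of two non-empty parts with one entirely below the other. Theorem \ref{main} suggests the following.

\begin{question}
Suppose that $P$ has chain twins and is not a linear sum. Is $\sats(n,P)$ bounded, apart from finitely many exceptional posets?
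\end{question}

Our proof needs many comparable pairs, and not just many elements. A positive answer to the next question would complete the picture for each fixed maximum degree, up to finitely many posets.

\begin{question}
Let $Q$ have chain twins. Is the saturation number bounded after sufficiently many isolated elements are added to $Q$?
\end{question}

We made no attempt to optimize the constants, and our $N$ grows very quickly with $\Delta$.

\begin{question}
Does Theorem \ref{main} hold with $N$ polynomial in $\Delta$?
\end{question}

\end{document}
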